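# A short proof of existence and uniqueness for subsonic Euler flows with large vorticity past an axisymmetric obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of D. Wang, T.-Y. Wang and W. Wang on subsonic rotational flow past a body of revolution. The flow is obtained by one convex minimization in the exterior domain, with no approximating domains and no regularization of the axis. Positivity of the axial velocity follows from the ordinary maximum principle. The proof also shows that there are no stagnation points, and that the maximal Mach number always tends to 1 at the critical density.

## 1. Introduction

Let $\gamma>1$ and $0<\nu<1$. Let $f\in C^{2,\nu}(\mathbb R)$ be nonnegative and vanish outside $(0,1)$, with $J=\max f>0$. Put $\Omega=\{(x,r):r>f(x)\}$ and $\Gamma=\partial\Omega$. The steady axisymmetric Euler equations for the density $\rho$ and the velocity $U=(u,v)$ are

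$$\operatorname{div}(r\rho U)=0,\quad \rho(U\cdot\nabla)U+\nabla(\rho^\gamma/\gamma)=0\ \text{ in }\Omega,\qquad v=f'u\ \text{ on }\Gamma. \tag{1}$$

All differential operators act in the plane $(x,r)$. We write $q=|U|$ and $c=\rho^{(\gamma-1)/2}$.

The upstream state has constant density $\rho_\infty$ and velocity $U_\infty=(u_\infty(r),0)$. We assume that $u_\infty\in C^{2,\alpha_0}_{\rm loc}([0,\infty))$ for some $\alpha_0\in(0,1)$, and that

$$u_\infty>0,\qquad u_\infty'(0)=0,\qquad \lim_{r\to\infty}u_\infty=\bar u>0,\qquad ru_\infty''\ge u_\infty'. \tag{2}$$

This state is subsonic when $\rho_\infty>\rho_\infty^*:=(\sup u_\infty)^{2/(\gamma-1)}$.

**Theorem.** *There is $\rho_{cr}\in(\rho^*_\infty,\infty)$ such that, for each $\rho_\infty>\rho_{cr}$, problem (1) has a solution $(\rho,U)\in C^{1,\alpha}(\Omega)\cap C^\alpha(\overline\Omega)$, for some $\alpha\in(0,\nu)$, with the following properties.*

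*(i) $\sup_{\overline\Omega}(q^2-c^2)<0$ and $\inf_{\overline\Omega}u>0$.*

*(ii) The solution satisfies*
$$r^{1/2}(\rho U-\rho_\infty U_\infty)\in L^2(\Omega). \tag{3}$$
*The difference $(\rho-\rho_\infty,U-U_\infty)$ tends to $0$ uniformly as $|x|+r\to\infty$. Its gradient tends to $0$ as $|x|\to\infty$, uniformly for $r$ in compact subsets of $(0,\infty)$.*

*(iii) It is the only solution in $C^1(\Omega)\cap C(\overline\Omega)$ that has $q<c$ and $u>0$ in $\Omega$, satisfies (3), and has $(\rho-\rho_\infty,U-U_\infty)\to0$ pointwise as $x\to-\infty$ and as $r\to\infty$.*

*(iv) The maximum of $q/c$ over $\overline\Omega$ is attained on $\Gamma$, and it tends to $1$ as $\rho_\infty\downarrow\rho_{cr}$.*

As usual, $C^{1,\alpha}(\Omega)$ denotes interior regularity. The assumption $J>0$ only says that there is an obstacle. If $f\equiv0$, the upstream state is a subsonic solution for every $\rho_\infty>\rho_\infty^*$.

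### Previous results

Subsonic potential flow past a body was treated by Shiffman [13] and Bers [1] in the plane, and by Finn–Gilbarg [6] and Dong–Ou [4] in space. Xie and Xin [16] developed the stream function formulation for rotational flows in nozzles. For large vorticity in axisymmetric nozzles see [3, 5], and for plane flow past a wall see [2].

The best previous result for (1)–(2), with the only proof we know, is [15, Theorem 1.1]. It is the theorem above with some weaker conclusions. There $u>0$ is asserted in $\Omega$ and on $\Gamma\cap\{0<x<1\}$, and the far-field limits are locally uniform. In place of (iv) there is an alternative: either the maximal Mach number tends to 1, or uniformly subsonic flows do not continue below $\rho_{cr}$.

### What is new

The main contribution is the proof, which uses no result of [15].

* **Existence.** The proof in [15] passes through three nested approximations: bounded domains, a shifted axis, and wide nozzles. It then makes the density threshold independent of the approximation parameters. We minimize one convex functional on $\Omega$, between two explicit shear flows.
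* **Positivity of $u$.** In [15] this is obtained by a deformation from potential flow, carried through the approximations. We observe that $u$ itself satisfies an elliptic inequality whose zeroth-order term has the good sign.
* **Uniqueness and the critical density.** Both rest on one inequality between two flows (Lemma 2), which does not involve the equation of state.

The global lower bound for $u$, the uniform decay and statement (iv) strengthen the theorem. The proof covers the cusped tips and any other zeros of $f$, and it gives a quantitative gap between $\rho_{cr}$ and $\rho_\infty^*$.

Several ideas are borrowed. Modifying the gas and continuing in a parameter go back to [13, 1], and a renormalized energy in an exterior domain appears in [4]. The variational structure of the rotational equation is due to Li, Shi, Tang and Xie [11], and to Li [10] in the axisymmetric case. Shear flows serve as barriers in [2, 15]. Minimization between barriers follows Struwe [14, §I.2].

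### Standard tools

We use the strong maximum principle, linear Schauder theory [7, Chapter 6 and Theorem 9.19], and the following classical local estimate ([9, Chapter 4]; see also [12]).

**(R)** *Let $D$ be a disc, or the part of a disc above a $C^2$ graph. Let $\varphi\in H^1(D)$ vanish on the graph and solve $\operatorname{div}A(y,\varphi,\nabla\varphi)=\Phi$ weakly, with $|\varphi|,|\Phi|\le K$. Suppose that, for $t$ in an interval containing the range of $\varphi$, the field $A(y,t,\xi)$ is $C^1$, the matrix $D_\xi A$ is symmetric with eigenvalues in $[K^{-1},K]$, and $|A|+|D_{y,t}A|\le K(1+|\xi|)$. Then $\varphi\in H^2_{\rm loc}(D)$, and $\varphi$ is bounded in $C^{1,\beta}$ on the part of $\overline D$ in any smaller concentric disc. The bound and $\beta>0$ depend only on $K$, the radii and the $C^2$ norm of the graph.*

**Notation.** Let $\mathbb H=\{r>0\}$ and $d\mu=r\,dx\,dr$. Integrals are over $\Omega$ unless indicated otherwise, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

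Each point of $\overline\Omega$ is the vertex of an upward cone in $\overline\Omega$ of fixed aperture. The part of this cone within distance $s$ of the vertex has $\mu$-measure at least $s^3/C$. This gives:

**(D)** *On $\overline\Omega\cap\{r\ge s_0\}$, where $s_0\ge0$, a uniformly continuous function in $L^2(\mu)$ tends to $0$ at infinity. A uniformly equicontinuous sequence that tends to $0$ in $L^2(\mu)$ tends to $0$ uniformly.*

## 2. An inequality between two flows

Set
$$\varrho=\frac{\rho}{\rho_\infty},\qquad H=\frac{\rho^{\gamma-1}-\rho_\infty^{\gamma-1}}{\gamma-1},\qquad m=\varrho U,\qquad B=\frac{q^2}2+H,\qquad \omega=v_x-u_r .$$
The Euler equations become
$$\operatorname{div}(rm)=0,\qquad (U\cdot\nabla)U+\nabla H=0. \tag{4}$$
The left side of the second equation equals $\nabla B+\omega\,(-v,u)$.

Let $\bar\psi(r)=\int_0^r s\,u_\infty(s)\,ds$, let $\kappa$ be its inverse function, and put $b(t)=\frac12u_\infty(\kappa(t))^2$. Then
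$$b'=\frac{u_\infty'(\kappa)}{\kappa}=\int_0^1u_\infty''(s\kappa)\,ds .$$
Thus $b'$ is locally Hölder on $[0,\infty)$ and locally $C^{1,\alpha_0}$ on $(0,\infty)$. The last condition in (2) says that **$b$ is convex**. Being bounded, $b$ is nonincreasing. In particular $\bar u\le u_\infty\le u_0:=u_\infty(0)$. Comparing slopes with that of the chord over $[0,s]$ gives
$$|b(t)-b(s)|\le \frac{b(0)}{s}\,|t-s|\qquad(t\ge0,\ s>0). \tag{5}$$

Write $m[\phi]=(\phi_r,-\phi_x)/r$. If $m=m[\psi]$ and $B=b(\psi)$, then $\nabla B=r\varrho b'(\psi)(-v,u)$. So (4) follows from
$$\omega=-r\varrho\,b'(\psi), \tag{6}$$
and is equivalent to it where $U\neq0$. The weak form of (6) is
$$\int\ell(\phi)\,d\mu=0\quad\text{for }\phi\in C_c^\infty(\Omega),\qquad\text{where }\ \ell(\phi):=U\cdot m[\phi]+\varrho\,b'(\psi)\phi .$$

Call $\psi\in H^1_{\rm loc}(\mathbb H)$ *admissible* if it vanishes outside $\Omega$ and $0\le\psi\le Kr^2$ for some $K$. Put $B_\infty=b(\bar\psi)=u_\infty^2/2$.

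**Lemma 1.** *For admissible $\psi$, with constants independent of $K$,*
$$\|b(\psi)-B_\infty\|\le C\|(\psi-\bar\psi)/r^2\|\le C'(1+\|m[\psi]-U_\infty\|).$$

*Proof.* The first inequality follows from (5) with $s=\bar\psi\ge\bar ur^2/2$. Let $\Psi=\psi-\bar\psi=O(r^2)$. Integration by parts gives $\int_0^R\Psi^2r^{-3}dr\le\int_0^R\Psi\Psi_rr^{-2}dr$ for almost every $x$. Cauchy–Schwarz then yields Hardy's inequality $\int_0^\infty\Psi^2r^{-3}dr\le\int_0^\infty\Psi_r^2r^{-1}dr$. Integrate in $x$; the obstacle contributes a constant. ∎

A *flow* is a triple $(\psi,\varrho,U)$ such that:

* $\psi$ is admissible, $\varrho>0$ and $U$ are bounded, and $\varrho U=m[\psi]$;
* (6) holds weakly;
* $U-U_\infty$ and $\varrho-1$ belong to $L^2(\mu)$.

For a flow we put $B=b(\psi)$. No equation of state is imposed.

Given two triples, write $\delta X=X_1-X_2$. Convexity gives $b'(\psi_2)\delta\psi\le\delta B\le b'(\psi_1)\delta\psi$. Hence, pointwise, and whether or not (6) holds,
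$$(\ell_1-\ell_2)(\delta\psi)\ \ge\ E:=\delta U\cdot\delta m+\delta\varrho\,\delta B. \tag{7}$$

Fix $\zeta\in C_c^\infty([0,\infty))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,J]$. The cutoffs $\eta_n=\zeta(|(x,r)|/n)\,(1-\zeta(nr))$ have compact support in $\mathbb H$ and tend to 1. The functions $r|\nabla\eta_n|$ are uniformly bounded and tend to $0$ pointwise. By dominated convergence,
$$\int|\phi|\,|W|\,|\nabla\eta_n|\,dx\,dr\to0\qquad\text{if }\phi/r^2,\ W\in L^2(\mu). \tag{8}$$

**Lemma 2.** *Any two flows satisfy $\int E\,d\mu\le0$.*

*Proof.* By Lemma 1, $E\in L^1(\mu)$ and $\delta\psi/r^2\in L^2(\mu)$. Test both equations with $\eta_n\delta\psi\in H^1_0(\Omega)$ and subtract. By (7),
$$\int\eta_nE\,d\mu\le\int|\delta\psi|\,|\delta U|\,|\nabla\eta_n|\,dx\,dr .$$
Let $n\to\infty$ and use (8). ∎

## 3. Existence for a modified gas

Introduce
$$w=u_0^2-2H,\qquad \tau=\frac{\gamma+1}{2\rho_\infty^{\gamma-1}+(\gamma-1)u_0^2},\qquad g(s)=\frac{2s}{\gamma+1-(\gamma-1)s}.$$
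The map $\rho_\infty\mapsto\tau$ is a decreasing bijection from $(\rho_\infty^*,\infty)$ onto $(0,u_0^{-2})$. On $[0,1]$, the function $g$ increases from $0$ to $1$. If $B\le u_0^2/2$, then $w\ge q^2$, with equality when $B=u_0^2/2$. The true gas satisfies
$$\frac{d\log\varrho}{dH}=\frac1{c^2}=\frac{2\tau}{\gamma+1-(\gamma-1)\tau w}.$$

For $\theta\in(0,1)$ choose a smooth $\chi_\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\theta]$ and $0$ on $[\frac{1+\theta}2,\infty)$. For $\tau\in[0,u_0^{-2}]$ define the *$(\tau,\theta)$-gas* by
$$k(H)=\frac{2\tau\,\chi_\theta(\tau w)}{\gamma+1-(\gamma-1)\tau w},\qquad \varrho(H)=\exp\int_0^Hk,\qquad P(H)=\int_0^H\varrho .$$
We have $0\le k\le\tau$, and $k=0$ when $\tau w\ge1$. So $|\log\varrho|\le\frac12$ for $w\ge0$. Consequently every state with $B\le u_0^2/2$ satisfies
$$\tfrac12\le\varrho\le2,\qquad kq^2\le kw\le g\big(\tfrac{1+\theta}2\big)<1 .$$
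In particular, the matrix $a=I-k\,U\otimes U$ is uniformly positive definite.

In Sections 3–5 we solve (4) with this law $\varrho=\varrho(H)$. **Constants may depend on $\theta$, but not on $\tau$.**

**Lemma 3.** *For $Z=(m,B)\in\mathbb R^2\times[0,u_0^2/2]$ there is a unique $U$ with $\varrho(H)U=m$, where $H=B-|U|^2/2$. The number $H$ has the sign of $\sqrt{2B}-|m|$. The map $T(Z)=(U,\varrho)$ is smooth in $(\tau,Z)$ and uniformly Lipschitz in $Z$. It is the gradient of $G=P+\varrho q^2$, and*
$$(T(Z_1)-T(Z_2))\cdot(Z_1-Z_2)\ge\tfrac12|m_1-m_2|^2. \tag{9}$$

*Proof.* For fixed $B$, the map $q\mapsto\varrho q$ has derivative $\varrho(1-kq^2)\ge1/C$ and fixes $0$ and $\sqrt{2B}$. This gives the first two claims. Next,
$$dm=\varrho a\,dU+\varrho kU\,dB,\qquad d\varrho=\varrho k\,(dB-U\cdot dU),$$
and $kq\le\sqrt k\le C$. So $T$ is smooth and Lipschitz. Finally, $dG=U\cdot dm+\varrho\,dB$, and along any segment in $Z$,
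$$\dot U\cdot\dot m+\dot\varrho\dot B=\varrho|\dot U|^2+2\dot\varrho\,U\cdot\dot U+\dot\varrho\dot H=\frac{|\dot m|^2}{\varrho}+\varrho k(1-kq^2)\dot H^2\ge\frac{|\dot m|^2}2 .$$
Integration gives (9). ∎

In particular, $T(m,|m|^2/2)=(m,1)$ for every $\tau$. This applies to the upstream state $Z_\infty=(U_\infty,B_\infty)$.

To a function $\psi\ge0$ we now attach $Z=(m[\psi],b(\psi))$, the state $(U,\varrho)=T(Z)$, and the corresponding form $\ell_\psi$. By (7) and (9), pointwise,
$$(\ell_{\psi_1}-\ell_{\psi_2})(\psi_1-\psi_2)\ge0. \tag{10}$$

Our barriers are $\bar\psi$ and
$$\hat\psi(r)=\bar\psi\big(\sqrt{(r^2-J^2)_+}\big).$$
The first solves (6). For $r>J$ the second has $\varrho=1$ and $U=(u_\infty(\sqrt{r^2-J^2}),0)$, so it solves (6) there. For $r<J$ it has $U=0$. Hence, for compactly supported $\phi\ge0$ in $H^1(\Omega)$,
$$\int\ell_{\hat\psi}(\phi)\,d\mu=-u_0\int_{\mathbb R}\phi(x,J)\,dx+\int_{\{r<J\}}\varrho\,b'(0)\phi\,d\mu\le0. \tag{11}$$

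Let $\mathcal K$ be the convex set of admissible $\psi$ with $\hat\psi\le\psi\le\bar\psi$.

**Proposition 4.** *Some $\psi\in\mathcal K$ solves (6) weakly and satisfies $\|Z-Z_\infty\|\le C$.*

*Proof.* We minimize over $\mathcal K$ the functional
$$\mathcal E(\psi)=\int\Big[G(Z)-G(Z_\infty)-U_\infty\cdot(m-U_\infty)-b'(\bar\psi)(\psi-\bar\psi)\Big]d\mu .$$
The function $G$ is convex, it is increasing in $B$, and $b$ is convex. So the integrand is convex in $(\psi,\nabla\psi)$. By (9) and the convexity of $b$, it is at least $\frac14|m-U_\infty|^2$.

The function $\bar\psi\big(\sqrt{(r^2-\zeta(r)f(x)^2)_+}\big)$ belongs to $\mathcal K$, has bounded $m$, and equals $\bar\psi$ outside a bounded set. Thus $\inf\mathcal E\le C$. A minimizing sequence is bounded in $H^1_{\rm loc}(\mathbb H)$, so weak lower semicontinuity gives a minimizer $\psi$. Lemma 1 gives $\|Z-Z_\infty\|\le C$.

To derive the equation, take $\phi\in C_c^\infty(\Omega)$ and $t>0$, and put
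$$\phi^+=(\psi+t\phi-\bar\psi)_+,\qquad\phi^-=(\hat\psi-\psi-t\phi)_+ .$$
Since $\psi+t\phi-\phi^++\phi^-\in\mathcal K$, minimality gives
$$t\int\ell_\psi(\phi)\,d\mu\ge\int\ell_\psi(\phi^+)\,d\mu-\int\ell_\psi(\phi^-)\,d\mu .$$
We have $\ell_\psi=\ell_{\bar\psi}$ almost everywhere on $\{\psi=\bar\psi\}$. Therefore (10) yields
$$\int\ell_\psi(\phi^+)\,d\mu=\int(\ell_\psi-\ell_{\bar\psi})(\phi^+)\,d\mu\ge t\int_{\{\psi<\bar\psi<\psi+t\phi\}}(\ell_\psi-\ell_{\bar\psi})(\phi)\,d\mu=o(t),$$
because the last set decreases to the empty set as $t\downarrow0$. In the same way, (11) and (10) give
$$\int\ell_\psi(\phi^-)\,d\mu\le\int(\ell_\psi-\ell_{\hat\psi})(\phi^-)\,d\mu\le o(t).$$
So $\int\ell_\psi(\phi)\,d\mu\ge0$. Replacing $\phi$ by $-\phi$ gives equality. ∎

## 4. Regularity up to the axis

Let $L=\max|f''|>0$. Since $0\le f(x)+f'(x)t+Lt^2/2$ for all $t$, we have Glaeser's inequality [8]:
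$$f'^2\le2Lf. \tag{12}$$

**Proposition 5.** *The solution of Proposition 4 has $\varrho,U\in C^2(\Omega)$, and it satisfies (4) and $v=f'u$ on $\Gamma$. For some $\alpha\in(0,\nu)$ independent of $\tau$, we have $\|(\varrho,U,H)\|_{C^\alpha(\overline\Omega)}\le C$. The function $(\varrho-1,U-U_\infty,H)$ lies in $L^2(\mu)$ and decays as in part (ii) of the theorem.*

*Proof.* **Step 1: scaling.** By (5) and $|b'|\le|b'(0)|$,
$$|b'(t)|\le C/(1+r^2)\qquad\text{for }t\ge\hat\psi(r). \tag{13}$$
Take $(x_0,r_0)\in\overline\Omega$ with $r_0>0$. On the disc of radius $r_0/2$ about this point, use the variables $y=(x-x_0,r)/r_0$ and $\varphi=\psi/r_0^2$. Then $0\le\varphi\le C$, and (6) reads
$$\operatorname{div}_y(-v,u)=y_2\,\varrho\,r_0^2b'(r_0^2\varphi),\qquad (U,\varrho)=T\big((\varphi_{y_2},-\varphi_{y_1})/y_2,\ b(r_0^2\varphi)\big).$$
The disc meets $\Gamma$ only if $r_0\le2J$, so the rescaled boundaries are uniformly $C^{2,\nu}$. By Lemma 3 and (13), estimate (R) applies with uniform constants. Thus $|U|\le C$ in $\Omega$, and $U$ is bounded in $C^\beta(\{r\ge J\})$. Also $U\in H^1_{\rm loc}(\Omega)$, so (4) holds almost everywhere.

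Differentiating $U\cdot\nabla\psi=0$ along $U$ and using (4) gives $\nabla H\cdot\nabla\psi=U_iU_j\psi_{ij}$. Taking the divergence of $\nabla\psi=r\varrho(-v,u)$ therefore gives
$$a_{ij}\psi_{ij}-\psi_r/r=r^2\varrho^2b'(\psi)\le0. \tag{14}$$
Apply the Schauder estimates to (14) in the variables $y$, decreasing $\beta$ if necessary and taking $\beta\le\nu$. For $r_0\le R$ we obtain, on the part of $\overline\Omega$ in the disc of radius $r_0/4$,
$$\|(\varrho,U,H)\|_{C^{1,\beta}_y}\le C_R. \tag{15}$$
The strong maximum principle applied to (14) gives $\psi>0$ in $\Omega$. Since $b'\in C^{1,\alpha_0}_{\rm loc}(0,\infty)$, it follows that $\psi\in C^3(\Omega)$.

The slip condition holds on $\Gamma\cap\mathbb H$, because $\psi=0$ there. Since $T$ is Lipschitz and $U$ is bounded, $(\varrho-1,U-U_\infty,H)\in L^2(\mu)$. By (D), this function tends to $0$ at infinity in each region $r\ge s_0>0$.

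**Step 2: equations for $u$ and $v$.** By (4), $\nabla\varrho=-\varrho k\,(U\cdot\nabla)U$. Hence
$$\partial_xm=\varrho a\nabla u+(0,\varrho\omega),\qquad\partial_rm=\varrho a\nabla v-(\varrho\omega,0).$$
Put $\mathcal L\phi=r^{-1}\operatorname{div}(r\varrho a\nabla\phi)$. Differentiate $\operatorname{div}m+\varrho v/r=0$ in $x$ and in $r$, and use (6):
$$\mathcal Lu=\tfrac1r\,\partial_r\big(r^2\varrho^2b'(\psi)\big)=r^2\varrho^3b''u+2\varrho b'\,(r\varrho)_r, \tag{16}$$
$$\mathcal Lv=\frac{\varrho v}{r^2}-\tfrac1r\,\partial_x\big(r^2\varrho^2b'(\psi)\big)=Vv-2r\varrho\varrho_xb'. \tag{17}$$
Here $V=\varrho/r^2+r^2\varrho^3b''\ge1/(2r^2)$.

**Step 3: decay of $v$ at the axis.** Let $\Omega'=\Omega\cap\{r<2J\}$. In $\Omega'$, (15) gives $|\nabla(\varrho,U,H)|\le C/r$. So $|(\mathcal L-V)v|\le C$ by (17). Moreover
$$\mathcal Lr^s=\big(s^2\varrho a_{22}+s\,r\,\partial_i(\varrho a_{i2})\big)r^{s-2}.$$
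Hence there is $\sigma\in(0,\frac12]$ such that $(\mathcal L-V)r^{\pm\sigma}\le-\frac14r^{\pm\sigma-2}$ in $\Omega'$. On $\Gamma\cap\mathbb H$, (12) gives $|v|=|f'u|\le C\sqrt r$.

For a large fixed $K$ and any $\varepsilon>0$, the functions $W=Kr^\sigma+\varepsilon r^{-\sigma}\pm v$ therefore satisfy $(\mathcal L-V)W<0$ in $\Omega'$. They are positive on $\Gamma\cap\mathbb H$, on $r=2J$, for small $r$, and for large $|x|$. A negative interior minimum is impossible, so $W\ge0$. Letting $\varepsilon\to0$, and recalling that $v$ is bounded, we obtain
$$|v|\le Cr^\sigma\qquad\text{in }\Omega .$$

**Step 4: Hölder continuity.** At $(x_0,r_0)\in\Omega'$, apply Taylor's formula in the variables $y$, along segments of length $t\le\frac14$ in the upward cone. With (15), this gives $|\nabla_yv|\le C(r_0^\sigma/t+t^\beta)$. Choose $t=\frac14(r_0/2J)^{\sigma/(1+\beta)}$ and $\alpha=\sigma\beta/(1+\beta)$. Then
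$$|\nabla v|+|v|/r\le Cr^{\alpha-1}\qquad\text{in }\Omega'.$$
The same bound holds for $\nabla u$. Indeed $u_r=v_x-\omega$, and the continuity equation reads $a_{ij}\partial_iU_j=-v/r$, with $a_{11}\ge1/C$.

Join two points at small distance $s$ by a path that rises by $Cs$, crosses, and descends. Integrating $|\nabla U|\le Cr^{\alpha-1}$ along it gives $Cs^\alpha$. Together with Step 1, this bounds $U$ in $C^\alpha(\overline\Omega)$. By (13), $B$ is Lipschitz, so $H$ and $\varrho$ are bounded in $C^\alpha(\overline\Omega)$ too.

Where $f=0$ we have $v=0=f'$, so the slip condition holds on all of $\Gamma$. Uniform decay follows from (D). Decay of the gradient follows by interpolation with (15). ∎

Our solution is thus a flow in the sense of Section 2. By Lemma 2 and (9), it is the only flow with $(U,\varrho)=T(Z)$. We call it the *$(\tau,\theta)$-flow*.

## 5. The axial velocity and the pressure

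**Proposition 6.** *The $(\tau,\theta)$-flow satisfies $\inf_{\overline\Omega}u>0$. Moreover $\psi\ge d_0(r^2-f^2)$ in $\Omega'$, where $d_0=\frac{\bar u}{4}e^{-12LJ}$.*

*Proof.* **On the boundary.** Let $z=r^2-f(x)^2$ and $F(z)=d_0\int_0^ze^{6L\sqrt s}ds$. In $\Omega'$,
$$d_0z\le F(z)\le\bar uz/4,\qquad F''(z)\ge3LF'(z)/r .$$
The function $\psi-F(z)$ vanishes on $\Gamma$. It is nonnegative on $r=2J$, since $\psi\ge\hat\psi$. Its lower limit as $|x|\to\infty$ is nonnegative, since $\psi\to\bar\psi$ uniformly for $r\le2J$.

Suppose it has a negative minimum in $\Omega'$. At that point $\nabla\psi=F'\nabla z$, so $U\cdot\nabla z=0$. This gives $a\nabla z\cdot\nabla z=|\nabla z|^2\ge4r^2$. It also gives $v=uff'/r$, so $kv^2\le f'^2$. By (12),
$$a_{ij}z_{ij}-z_r/r=-(1-ku^2)(f^2)''-2kv^2\ge-10Lf\ge-10Lr .$$
At the minimum we conclude that
$$a_{ij}\psi_{ij}-\psi_r/r\ge4r^2F''-10LrF'>0,$$
contrary to (14). So $\psi\ge d_0z$ in $\Omega'$. As $r\downarrow f(x)$, the quotient $\psi/z$ tends to $\varrho u/2$. Hence $u\ge d_0$ on all of $\Gamma$.

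**In the interior.** Write $\simeq$ for equality up to terms linear in $\nabla u$, with coefficients continuous in $\Omega$. Radial momentum, (6) and the continuity equation give, respectively,
$$(r\varrho)_r=\varrho-kr\varrho\,(uv_x+vv_r),\qquad v_x\simeq-r\varrho b',$$
$$r\varrho v_r+v(r\varrho)_r=-r\varrho\,(a\nabla u)_1\simeq0 .$$
Therefore $(1-kv^2)(r\varrho)_r\simeq\varrho+kr^2\varrho^2b'u$. Substituting in (16),
$$\mathcal Lu-r^2\varrho^3\Big(b''+\frac{2k\,b'^2}{1-kv^2}\Big)u\ \simeq\ \frac{2\varrho^2b'}{1-kv^2}\le0 .$$
The bracket is nonnegative. By the strong maximum principle, $u$ cannot have a nonpositive interior minimum unless it is constant. Since $u\ge d_0$ on $\Gamma$ and $\liminf u\ge\bar u$ at infinity, we get $\inf u>0$. ∎

**Proposition 7.** *For the $(\tau,\theta)$-flow, $H$ attains its minimum on $\Gamma$, and $\min H\le-\varepsilon_0$, where $\varepsilon_0=\min(\bar u^2/4,\ d_0^2J^2/16)$.*

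*Proof.* **Size of the minimum.** Let $\varepsilon=-\inf H\ge0$. Since $\varrho\le1$ for $H\le0$, we have $P\ge-\varepsilon$. Put $Y=r^2-\kappa(\psi)^2$ and $\Theta=\sqrt{2B}\ge\bar u$. Then
$$U\cdot\nabla Y=2rv,\qquad Y_r=2r(1-\varrho u/\Theta),\qquad|Y|\le C|\psi-\bar\psi| .$$
By (4), the field $X=\varrho vU+(0,P)$ has divergence $-\varrho v^2/r$. The functions $X$, $P$, $Y/r^2$ and $1-\varrho u/\Theta$ lie in $L^2(\mu)$. Integrate $\operatorname{div}(\eta_nYX)$ over $\Omega$ and use (8). Since $Y=f^2$ on $\Gamma$,
$$\int\Big[\Big(2-\frac Y{r^2}\Big)\varrho v^2+\frac{2P}{\Theta}(\Theta-\varrho u)\Big]d\mu=-\int_0^1P(x,f(x))\,f(x)^2\,dx\le\varepsilon J^2 .$$
Here $2-Y/r^2\ge1$. By Lemma 3, $P(\Theta-\varrho q)\ge0$. Where $P<0$ we have $q>\Theta\ge\bar u$, and so $q-u=v^2/(q+u)\le v^2/\bar u$. Thus, everywhere,
$$P(\Theta-\varrho u)\ge P\varrho(q-u)\ge-\varepsilon\varrho v^2/\bar u .$$
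It follows that
$$(1-2\varepsilon/\bar u^2)\int\varrho v^2d\mu\le\varepsilon J^2 .$$

For $0<r<J$, let $x_r\in(0,1)$ be the first point where $f=r$. Proposition 6 gives
$$d_0r^2\le\psi(0,r)=\int_0^{x_r}r\varrho v\,dx .$$
Cauchy–Schwarz and integration in $r$ yield $\int\varrho v^2d\mu\ge d_0^2J^4/8$. Hence $\varepsilon\ge\varepsilon_0$. Since $H\to0$ at infinity, the minimum is attained.

**Location of the minimum.** Take the divergence of the momentum equation in (4), and use $\operatorname{div}U=-v/r-kU\cdot\nabla H$. This gives
$$\Delta H+\frac{H_r}r-U\cdot\nabla(kU\cdot\nabla H)=-\frac{v^2}{r^2}-(\operatorname{div}U)^2+2(u_xv_r-u_rv_x).$$
The momentum equation also gives $u\,(u_xv_r-u_rv_x)=u_rH_r-v_rH_x$. Since $u>0$, we obtain $a_{ij}H_{ij}+e\cdot\nabla H\le0$ for a vector field $e$ that is continuous in $\Omega$. As $H$ is not constant, the strong maximum principle puts its minimum on $\Gamma$. ∎

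On $\Gamma$ we have $B=u_0^2/2$, so $w=q^2$ there. Proposition 7 therefore gives
$$\lambda_\theta(\tau):=\tau\max_{\overline\Omega}w=\tau\max_\Gamma q^2\ \ge\ \tau(u_0^2+2\varepsilon_0). \tag{18}$$

**Lemma 8.** *The function $\lambda_\theta$ is continuous on $[0,u_0^{-2}]$.*

*Proof.* Let $\tau_n\to\tau$, with corresponding maps $T_n,T$ and states $Z_n,Z$. By (9), Lemma 2 and Proposition 4,
$$\tfrac12\|m_n-m\|^2\le\int\big(T(Z)-T_n(Z)\big)\cdot(Z_n-Z)\,d\mu\le C\|T(Z)-T_n(Z)\| .$$
The maps $T_n$ and $T$ agree at $Z_\infty$, so $|T(Z)-T_n(Z)|\le C|Z-Z_\infty|$. The right side therefore tends to $0$ by dominated convergence. By Proposition 5 and (D), $m_n\to m$ uniformly. Since $B_n=B$ on $\Gamma$, we get $U_n\to U$ uniformly on $\Gamma$. Now use (18). ∎

## 6. Proof of the theorem

### Existence and parts (i), (ii), (iv)

Let
$$S_\theta=\{\tau\in[0,u_0^{-2}]:\lambda_\theta(\tau)\le\theta\},\qquad S=\bigcup_{0<\theta<1}S_\theta .$$
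Each $S_\theta$ is closed and contains $0$.

Suppose $\lambda_\theta(\tau)\le\min(\theta,\theta')$. Then both cutoffs equal 1 on the closure of the range of $H$, which is an interval containing $0$. So the $(\tau,\theta)$-flow is also the $(\tau,\theta')$-flow. This has two consequences.

* Each $\tau\in S$ determines a flow and a number $\lambda(\tau)=\lambda_\theta(\tau)<1$, independently of the choice of $\theta$ with $\tau\in S_\theta$. Moreover $S_\theta=\{\tau\in S:\lambda(\tau)\le\theta\}$.
* $S$ is open in $[0,u_0^{-2}]$. Indeed, if $\tau\in S_\theta$ and $\theta'>\theta$, then $\lambda_{\theta'}(\tau)<\theta'$, and this inequality persists nearby by Lemma 8.

By (18), every $\tau\in S$ is less than $(u_0^2+2\varepsilon_0)^{-1}$. So there is a least $\tau_{cr}\notin S$, and $0<\tau_{cr}\le(u_0^2+2\varepsilon_0)^{-1}$. Each closed set $S_\theta$ omits $\tau_{cr}$, and hence omits a neighbourhood of it. Therefore
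$$\lambda(\tau)\to1\qquad\text{as }\tau\uparrow\tau_{cr}.$$
Let $\rho_{cr}$ be the density corresponding to $\tau_{cr}$. Then $\rho_{cr}^{\gamma-1}\ge u_0^2+(\gamma+1)\varepsilon_0$, so $\rho_{cr}>\rho_\infty^*$.

If $\rho_\infty>\rho_{cr}$, then $\tau\in S$ and the cutoff is inactive. So $(\rho_\infty\varrho,U)$ solves (1) for the true gas. It satisfies $c^2=1/k\ge1/\tau$ and
$$q^2/c^2\le kw=g(\tau w)\le g(\lambda(\tau))<1 .$$
The value $g(\lambda(\tau))$ is attained at a point of $\Gamma$ where $H$ is least. This proves uniform subsonicity and (iv). Propositions 5 and 6 give the regularity and the rest of (i) and (ii).

### Part (iii)

We first show that any solution in the class described in (iii) is a flow in the sense of Section 2.

The continuity equation and the slip condition give $\psi\in C^1(\overline\Omega)$ with $m=m[\psi]$ and $\psi=0$ on $\Gamma$. On each vertical line, $\psi$ increases from $0$ to $\infty$, with $\psi_r>0$ in $\Omega$. So its positive level sets are graphs over the whole $x$-axis. Since $U\cdot\nabla B=0$, we have $B=b_1(\psi)$ for a continuous function $b_1$.

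By (3), there are $x_n\to-\infty$ with $\int_0^\infty|m-U_\infty|^2(x_n,r)\,r\,dr\to0$. Hence $\psi(x_n,r)\to\bar\psi(r)$, while $B(x_n,r)\to B_\infty(r)$. Thus $b_1=b$, and (6) follows because $U\ne0$.

Now $H\le u_0^2/2$, so $\varrho$ is bounded. Since $q<c$, so is $U$. Therefore $\psi$, extended by zero, is admissible, and $Z-Z_\infty\in L^2(\mu)$ by Lemma 1.

For fixed $B$, the quantity $\varrho q$ increases with $q$ on the subsonic range. So $Z$ determines the subsonic state $(U,\varrho)$. Because $u_0<c(\rho_\infty)$, the dependence is smooth near the compact closure of the range of $Z_\infty$. Together with boundedness, this gives $|U-U_\infty|+|\varrho-1|\le C|Z-Z_\infty|$. So the solution is a flow.

Take two such solutions. By Lemma 2, it suffices to show that $E>0$ wherever their states $(\varrho,U)$ differ. Denote the averages of the two states by $\tilde\varrho$ and $\tilde U$. Then
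$$\delta m=\tilde\varrho\,\delta U+\tilde U\delta\varrho,\qquad E=\tilde\varrho\,|\delta U|^2+2\,\delta\varrho\;\tilde U\cdot\delta U+\delta\varrho\,\delta H .$$
At a given point, label the states so that $\varrho_1\ge\varrho_2$.

If $q_1\ge q_2$, all three terms of $E$ are nonnegative, and the first or the last is positive.

If $q_1<q_2$, then $|\tilde U|<c_2$. Also $\delta H\ge c_2^2\log(\varrho_1/\varrho_2)\ge c_2^2\,\delta\varrho/\tilde\varrho$. Hence
$$\tilde\varrho E\ge|\delta m|^2+(c_2^2-|\tilde U|^2)(\delta\varrho)^2>0 .$$

The two solutions therefore coincide. ∎
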